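\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\J}{\mathcal J}
\newcommand{\HH}{\mathcal H}
\newcommand{\bB}{\mathbf B}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Sing}{\mathrm{Sing}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

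\title[Shape optimizers for monotone functions of fractional eigenvalues]{Analytic regularity of shape optimizers for monotone functions of fractional eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49Q10, 35R11, 35R35, 47A75}
\keywords{Shape optimization, multiple eigenvalues, fractional Laplacian, thin one-phase problem, analytic free boundary}

\begin{abstract}
We study the minimizers of
$$F(\lambda_1^s(\Omega),\dots,\lambda_m^s(\Omega))+\Lambda|\Omega|$$
among subsets of an open set $D\subset\R^n$, $n\ge2$. Here $\lambda_i^s$ are the Dirichlet eigenvalues of the fractional Laplacian, and $F$ is any locally Lipschitz function which is nondecreasing in each variable. The choice $F=\lambda_m^s$ is allowed, and nothing is assumed about multiplicities. We show that every minimizer has an open representative, all of whose eigenfunctions are locally $C^{0,s}$ in $D$. Its boundary in $D$ is a real analytic hypersurface outside a closed rectifiable set of locally finite $(n-n^*)$-dimensional measure, where $n^*\ge3$ is the critical dimension of the thin one-phase problem. The proof also gives the analyticity of the regular free boundary in that problem.
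\end{abstract}
\maketitle

\section{Introduction}

A basic question in spectral geometry is to describe the sets which minimize a monotone function of the Dirichlet eigenvalues plus the volume. For the Laplacian, optimal sets exist in great generality \cite{BDM,Bu,MP}. Their boundary is well understood when the function is strictly increasing in each of $\lambda_1,\dots,\lambda_m$ \cite{MTV,KL1}. Degenerate functionals, such as $\lambda_m$ alone, are harder, because the optimal eigenvalue may be multiple. In that case one eigenfunction is known to be Lipschitz \cite{BMPV} and the reduced boundary is smooth \cite{KL2}, but these works leave the remaining boundary points only partly understood.

For the fractional Laplacian, Tortone \cite{T} treated the sum $\lambda_1^s+\dots+\lambda_m^s$. He showed that the boundary of an optimal set is $C^{1,\alpha}$ outside a set of dimension at most $n-n^*$, and proposed degenerate functionals as a further problem. Zahl \cite{Z} then considered $\lambda_m^s(\Omega)+|\Omega|$. He proved existence in a generalized sense and the $C^{0,s}$ regularity of one eigenfunction. \emph{Assuming that $\lambda_m^s$ is simple}, he also obtained density estimates and the $C^{1,\alpha}$ regularity of flat boundaries. He conjectures, however, that the optimal eigenvalue is not simple. As for higher regularity, flat free boundaries of the scalar thin one-phase problem are $C^\infty$, by De Silva and Savin \cite{DS} for $s=1/2$ and by Barrios, Ros-Oton and Weidner \cite{BRW} and Lyu \cite{Ly} in general. We know of no analyticity result, even in the scalar case.

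Here we consider, for $n\ge2$ and $s\in(0,1)$, the problem
\begin{equation}\label{pb}
\min\big\{F(\lambda_1^s(\Omega),\dots,\lambda_m^s(\Omega))+\Lambda|\Omega| : \Omega\subset D\ s\text{-quasi-open},\ 0<|\Omega|<\infty\big\},
\end{equation}
where $\Lambda>0$, $D\subset\R^n$ is open, and $F:(0,\infty)^m\to\R$ is locally Lipschitz and nondecreasing in each variable. When $D$ is bounded and $F\to\infty$ as $\lambda_m\to\infty$, the direct method gives a solution, as in \cite[Section 2]{T}. Our concern is the regularity of an arbitrary solution.

\subsection*{Main results and organization of the paper}
We write $G=(g^1,\dots,g^m)$ for a vector of orthonormal eigenfunctions associated with the first $m$ eigenvalues.

\begin{thm}\label{main1}
Let $\Omega$ solve \eqref{pb}. After a modification on a set of measure zero, $\Omega$ is open, it still solves \eqref{pb}, and all its eigenfunctions belong to $C^{0,s}_\loc(D)$. For every compact $K\subset D$ there are $c,r_0>0$ such that
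$$c\le\frac{|\Omega\cap\B_r(x)|}{|\B_r|}\le1-c,\qquad \sup_{\B_r(x)}|G|\ge cr^s\qquad\text{for }x\in\partial\Omega\cap K,\ r\le r_0.$$
\end{thm}

Let $n^*$ be the least dimension in which the thin one-phase functional has a homogeneous minimizer with a singular free boundary. It is known that $n^*\ge3$ \cite{EKPSS}.

\begin{thm}\label{main2}
Let $\Omega$ be the open set of Theorem \ref{main1}. Then $\Gamma=\partial\Omega\cap D$ has locally finite $\HH^{n-1}$ measure in $D$, and it is the disjoint union of two sets $\Reg(\Gamma)$ and $\Sing(\Gamma)$ with the following properties.
\begin{enumerate}
\item[1.] $\Reg(\Gamma)$ is open in $\Gamma$ and is a real analytic hypersurface, with $\Omega$ on one side. There is a constant symmetric matrix $\bar A\ge0$ such that the boundary value $\gamma$ of $G/\dist(\cdot,\Gamma)^s$ satisfies $\bar A\gamma\cdot\gamma=1$ on $\Reg(\Gamma)$.
\item[2.] At each point of $\Sing(\Gamma)$ the density of $\Omega$ exists and lies in $(1/2,1)$. Moreover, $\Sing(\Gamma)$ is
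\begin{itemize}
\item empty, if $n<n^*$;
\item locally finite in $D$, if $n=n^*$;
\item $(n-n^*)$-rectifiable with locally finite $\HH^{n-n^*}$ measure in $D$, if $n>n^*$.
\end{itemize}
\end{enumerate}
\end{thm}

In particular there are no cusps or branching points, and in the plane the whole free boundary is analytic. For the sum of the first $m$ eigenvalues, Theorem \ref{main2} contains \cite[Theorem 1.2]{T} and replaces $C^{1,\alpha}$ by analytic. In the whole space no functional is needed at all.

\begin{thm}\label{main3}
Let $D=\R^n$ and let $\Omega$ be $s$-quasi-open, $0<|\Omega|<\infty$. Suppose that no $s$-quasi-open set $\omega$ satisfies both $|\omega|<|\Omega|$ and $\lambda_i^s(\omega)<\lambda_i^s(\Omega)$ for all $i\le m$. Then the regularity statements of Theorems \ref{main1} and \ref{main2} hold for $\Omega$.
\end{thm}

This covers every nondecreasing $F$, continuous or not, and the minimization of $\lambda_m^s$ at fixed volume. The generalized minimizers of \cite{Z} are covered too (Remark \ref{zahl}). The argument also has the following consequence.

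\begin{cor}\label{scalar}
For every $s\in(0,1)$, the regular part of the free boundary of a local minimizer of the thin one-phase functional is real analytic.
\end{cor}

The proofs in \cite{T,Z} rest on an almost-minimality property of eigenfunctions, which is not available for a general $F$. Two tools replace it.

The first is a boundary Harnack inequality valid in every measurable set of finite measure. In a ball of radius $r$, each eigenfunction is a multiple of the torsion function up to an \emph{absolute} error $O(r^{s+\beta})$. Hence blow-up limits are scalar, and they minimize the energy under a volume constraint.

Such a limit could still be, for instance, positive exactly outside a ball. This would correspond to tiny holes in $\Omega$. The second tool, a Lagrange multiplier whose second variation has finite index, excludes these holes. It follows that blow-up limits are true minimizers of the thin one-phase functional.

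\begin{rem}
We do not improve the bound $n^*\ge3$, and we do not study $\partial\Omega\cap\partial D$. A volume constraint in a box $D\ne\R^n$ is covered only when the optimal set satisfies inequality \eqref{P} below. We have not proved that this is always so.
\end{rem}

Section \ref{s:opt} contains the optimality conditions, and Section \ref{s:acf} the boundary Harnack inequality. In Section \ref{s:blow} we identify the blow-up limits, and in Section \ref{s:reg} we deduce Theorem \ref{main1}. In Section \ref{s:weiss} we prove a Weiss formula and define the regular and singular parts, which are then studied in Sections \ref{s:flat} and \ref{s:sing}.

\subsection*{Notations}
Points of $\R^{n}\times[0,\infty)$ are written $X=(x,y)$, with $x=(x',x_n)$, and $\R^n$ is identified with $\{y=0\}$. We denote by $\B_r(x)$ a ball of $\R^n$, by $B_r(x)=\{|X-x|<r,\ y\ge0\}$ the half-ball, and by $S_r(x)$ the spherical part of its boundary. Let $a=1-2s$, $L_a=\dv(y^a\nabla\,\cdot)$ and $\partial_y^a=\lim_{y\to0}y^a\partial_y$.

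Functions in $H^s(\R^n)$ are identified with their $L_a$-harmonic extensions \cite{CS}. We put $d\mu=d_sy^adX$, $d\sigma=d_sy^ad\HH^n$ and $\E(u;O)=\int_O|\nabla u|^2d\mu$, with $d_s$ chosen so that the total energy of the extension is $\langle(-\Delta)^su,u\rangle$. The spaces $H^1$ in the half-space are taken with respect to $\mu$. We use the scale invariant norm
$$\|u\|_{x,r}^2=r^{2s-n}\E(u;B_r(x))+\frac{n-2s}2\,r^{2s-n-1}\int_{S_r(x)}u^2d\sigma.$$

We use freely the Poincar\'e, trace and Harnack inequalities, the compact embeddings and the local maximum principle for this weight \cite{FKS}. We also use the following fact \cite{STV}. Near a point of $\R^n$, an $L_a$-harmonic function with $\partial_y^au=0$ is smooth and even in $y$, and one with zero trace is $y^{2s}$ times such a function, with local estimates in both cases. Finally,
$$U(t,y)=\Big(\frac{t+\sqrt{t^2+y^2}}2\Big)^s,\qquad P=\{x_n\le0,\ y=0\},\qquad L=\{x_n=y=0\},$$
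and $U$ without arguments means $U(x_n,y)$. Constants may depend on the optimal set and on a compact set $K\subset D$ containing the centers of the balls considered.

\section{Optimality conditions for the eigenfunctions}\label{s:opt}

In this section we reduce optimality to a single inequality, and we derive first and second order conditions from it.

For a measurable $E\subset D$ of finite measure, let
$$H(E)=\{u\in H^s_0(D):u=0\text{ a.e. outside }E\},$$
and let $\lambda_i(E)$ be the min-max values of the Rayleigh quotient on $H(E)$. If $E$ is $s$-quasi-open, then $\lambda_i(E)\le\lambda_i^s(E)$.

\begin{lem}\label{reduction}
If $\Omega$ solves \eqref{pb} or is as in Theorem \ref{main3}, there is $\Lambda_0$ such that
\begin{equation}\label{P}
|\Omega|\le|E|+\Lambda_0\max_{i\le m}\big(\lambda_i(E)-\lambda_i(\Omega)\big)^+\quad\text{for all measurable $E\subset D$ with $|E|<\infty$.}
\end{equation}
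\end{lem}
\begin{proof}
Call the maximum $t$. We may assume $t\le1$ and $|E|\le|\Omega|$. Let $\omega\subset D$ be the set where the quasi-continuous representatives of the first $m$ eigenfunctions in $H(E)$ do not all vanish. It is $s$-quasi-open, $|\omega|\le|E|$, and $\lambda^s_i(\omega)\le\lambda_i(\Omega)+t$ for $i\le m$. If $\Omega$ solves \eqref{pb}, monotonicity gives
$$F(\lambda_1(\Omega),\dots,\lambda_m(\Omega))+\Lambda|\Omega|\le F(\lambda_1(\Omega)+t,\dots,\lambda_m(\Omega)+t)+\Lambda|E|,$$
and $F$ is locally Lipschitz. In the other case, comparison with the dilations of $\omega$ gives $|\Omega|\le(1+t/\lambda_1(\Omega))^{n/2s}|E|$.
\end{proof}

\begin{rem}\label{zahl}
A minimizer of $\lambda_k+|\cdot|$ in the sense of \cite{Z} is a union of pieces lying in non-interacting copies of $\R^n$, and its spectrum is the union of their spectra. Each piece of positive measure satisfies \eqref{P} with $D=\R^n$, if $m$ is the number of its eigenvalues not exceeding the optimal $\lambda_k$. Hence our regularity statements hold for every piece.
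\end{rem}

\emph{From now on $\Omega$ is any measurable set of finite measure with $\lambda_m(\Omega)<\infty$ which satisfies \eqref{P}.} We let $G$ be a vector of its first $m$ orthonormal eigenfunctions in $H(\Omega)$, and we put $Q_0=\operatorname{diag}(\lambda_i(\Omega))$.

\subsection{The torsion function}
We call $u\in H(\Omega)$ a \emph{solution with datum} $f\in L^\infty$ if $\int\nabla u\cdot\nabla\varphi\,d\mu=\int_{\R^n}f\varphi\,dx$ for every $\varphi$ of finite energy with trace in $H(\Omega)$. Testing with $\varphi\min(u^\pm/\eps,1)$ shows that the even reflection of $|u|+C\|f\|_\infty y^{2s}$ is $L_a$-subharmonic. Hence
\begin{equation}\label{local}
\sup_{B_r(x)}|u|+\|u\|_{x,r}\le C\fint_{B_{2r}(x)}|u|\,d\mu+Cr^{2s}\|f\|_\infty.
\end{equation}
Testing with $u^\pm$ times radial cutoffs gives, for a.e.\ $r$,
\begin{equation}\label{parts}
\Big|\E(u^\pm;B_r(x))-\int_{S_r(x)}u^\pm\partial_ru^\pm d\sigma\Big|\le\|f\|_\infty\int_{\B_r(x)}u^\pm dx.
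\end{equation}

Let $w\ge0$ be the solution with datum $1$. Since $|\Omega|<\infty$, the usual truncation argument shows that $w$ and the eigenfunctions are bounded. By the weak maximum principle, each eigenfunction $u$ satisfies $|u|\le C_uw$. For $x\in K$, $r\le1$ and $R\ge1$ we have
\begin{equation}\label{w}
R^{-n}\le\frac{w(x,Rr)}{w(x,r)}\le R^{2s},\qquad w(x,r)\asymp\sup_{B_r(x)}w\asymp\|w\|_{x,r}.
\end{equation}
Indeed, the Poisson kernel $cy^{2s}(|x|^2+y^2)^{-(n+2s)/2}$ gives the first two bounds, and so $w(x,r)\ge cr^{2s}$. Integrating the kernel gives $\fint_{B_{2r}(x)}w\,d\mu\le Cw(x,r)$. The rest follows from \eqref{local} and the interior Harnack inequality.

\subsection{A multiplier of finite index}
Let $V=(v^1,\dots,v^m)$ have finite energy and trace in $H^s_0(D;\R^m)$. Set
$$Q(V)=\Big(\int\nabla v^i\cdot\nabla v^j d\mu\Big)_{ij},\qquad N(V)=\Big(\int_{\R^n}v^iv^jdx\Big)_{ij},$$
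and $M=N^{-1/2}QN^{-1/2}$ when $N$ is invertible. The min-max principle and \eqref{P} give
\begin{equation}\label{PM}
|\Omega|\le|\{V(\cdot,0)\ne0\}|+\Lambda_0\,\lambda_{\max}\big(M(V)-Q_0\big)^+.
\end{equation}

Let $\mathfrak F(D)$ be the space of vector fields $Y=(Y',yb)$, where $Y'$ and $b$ are smooth with compact support in $D\times[0,\infty)$. For small $Y$ put $\Phi_Y=\mathrm{id}+Y$. The energy of $u\circ\Phi_Y^{-1}$ is $\int\bB_Y\nabla u\cdot\nabla u\,d\mu$, where
$$\bB_Y=(1+b)^a\det(D\Phi_Y)\,(D\Phi_Y^TD\Phi_Y)^{-1}$$
is a smooth function of $(DY,b)$. Note that $\|b\|_\infty\le\|DY\|_\infty$. The next result is an instance of the second order conditions of Arutyunov \cite{Ar}.

\begin{prop}\label{mult}
There is a symmetric matrix $A\ge0$ such that, with $W=A^{1/2}G$, the function
$$\mathcal L(Y)=\int\bB_Y\nabla W\cdot\nabla W\,d\mu+\int_\Omega(1-AG\cdot Q_0G)\det(I+D_xY')\,dx$$
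satisfies $\mathcal L'(0)=0$ on $\mathfrak F(D)$, and $\mathcal L''(0)$ is negative definite on no subspace of dimension larger than $m(m+1)$.
\end{prop}
\begin{proof}
The matrices $A\ge0$ with $\tr A\le\Lambda_0$ that have both properties on a given finite dimensional subspace $Z\subset\mathfrak F(D)$ form a compact set, which decreases as $Z$ grows. It suffices to show that this set is nonempty.

Let $Q(Y),N(Y),M(Y)$ be the matrices of $G\circ\Phi_Y^{-1}$. The smooth function
$$\Psi_\eps(M)=\Lambda_0\eps\log\big(1+\tr e^{(M-Q_0)/\eps}\big)$$
is within $C\eps$ of $\Lambda_0\lambda_{\max}(M-Q_0)^+$. Its gradient is nonnegative and has trace at most $\Lambda_0$. Fix a Euclidean norm on $Z$, and let $Y_\eps$ minimize
$$|\Phi_Y(\Omega)|+\Psi_\eps(M(Y))+|Y|^4$$
on a small closed ball. By \eqref{PM}, $|Y_\eps|^4\le C\eps$. Along a sequence $\eps\to0$ we have $\nabla\Psi_\eps(M(Y_\eps))\to A$. The gradient $(A_\eps,-C_\eps)$ of $\Psi_\eps$ with respect to $(Q,N)$ then tends to $(A,-\frac12(AQ_0+Q_0A))$. Hence
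$$\mathcal L_\eps(Y)=|\Phi_Y(\Omega)|+\tr(A_\eps Q(Y))-\tr(C_\eps N(Y))+|Y|^4$$
tends to $\mathcal L(Y)+|Y|^4$ in $C^2$. By minimality, $\mathcal L_\eps'(Y_\eps)=0$ and $\mathcal L_\eps''(Y_\eps)\ge0$ on the kernel of the differential of $(Q,N)$ at $Y_\eps$. This kernel has codimension at most $m(m+1)$, and we let $\eps\to0$.
\end{proof}

We fix $A$ and $W$ for the rest of the paper.

\section{A boundary Harnack inequality in measurable sets}\label{s:acf}

This section does not use optimality. A boundary Harnack principle for arbitrary open sets was proved in \cite{BKK}. We need a different estimate, in which the error is small compared with $r^s$ however large $w$ is. We obtain it by the monotonicity argument of Alt, Caffarelli and Friedman \cite{ACF}, with a right-hand side as in \cite{CJK}.

The starting point is the Gaussian form of the Friedland--Hayman inequality \cite{FH}, due to Beckner, Kenig and Pipher (see \cite{CK}). For the standard Gaussian measure $\gamma_n$ and $f\in H^1(\R^n,\gamma_n)$, it gives
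\begin{equation}\label{FH}
\int|\nabla f|^2d\gamma_n\ge2\min\Big\{\int(f^+)^2d\gamma_n,\int(f^-)^2d\gamma_n\Big\}.
\end{equation}

\begin{lem}\label{wFH}
Let $\varphi\in H^1(S_1,\sigma)$ change sign. Define $\alpha_\pm\ge0$ by requiring that $\alpha_\pm(\alpha_\pm+n-2s)$ be the Rayleigh quotient of $\varphi^\pm$. Then $\alpha_++\alpha_-\ge2$.
\end{lem}
\begin{proof}
Let $\pi$ be the probability measure on $(0,\infty)$ proportional to $y^ae^{-y^2/2}dy$. Its spectral gap is $2$, since the eigenfunctions are the Laguerre polynomials in $y^2/2$, with eigenvalues $0,2,4,\dots$.

Normalize $f_\pm=c_\pm|X|^{\alpha_\pm}\varphi^\pm(X/|X|)$ in $L^2(\gamma_n\otimes\pi)$. In polar coordinates one finds $\int|\nabla f_\pm|^2d\gamma_nd\pi=\alpha_\pm$. Let $f=f_+-f_-$, $\bar f(x)=\int f(x,y)\,d\pi(y)$ and $p_\pm=\int(\bar f^\pm)^2d\gamma_n$. Jensen's inequality gives $p_\pm\le1$. By \eqref{FH} and the spectral gap,
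\begin{align*}
\alpha_++\alpha_-&\ge\int|\nabla\bar f|^2d\gamma_n+2\int(f-\bar f)^2d\gamma_nd\pi\\
&\ge2\min(p_+,p_-)+2(2-p_+-p_-)=4-2\max(p_+,p_-)\ge2.\qedhere
\end{align*}
\end{proof}

Fix $\theta\in(\frac{2s}{2-s},2s)$ and define $\beta$ by $s+\beta=\frac{2\theta}{2+\theta}$. Then $0<\beta<s$.

\begin{lem}\label{acf}
Let $u$ be a solution with datum $f$, and $\|u\|_\infty+\|f\|_\infty\le1$. If $r\le1$ and $\|u^+\|_{x,r}=\|u^-\|_{x,r}=h$, then $h\le Cr^{s+\beta}$.
\end{lem}
\begin{proof}
Let $J_\pm(t)=\|u^\pm\|_{x,t}^2$, which is bounded for $t\le1$ by \eqref{local}. The right side of \eqref{parts} at radius $t$ is at most $Ct^nJ_\pm^{1/2}$. Differentiation therefore gives
$$tJ_\pm'\ge t^{2s-n+1}\int_{S_t}|\nabla u^\pm|^2d\sigma-Ct^{2s}J_\pm^{1/2}.$$
Suppose that $\alpha\in[0,2]$ and that $\alpha(\alpha+n-2s)$ does not exceed the Rayleigh quotient of $u^\pm(x+t\,\cdot)$ on $S_1$. The quotient is taken to be infinite if the function vanishes. Using $(\partial_ru^\pm)^2+\alpha^2t^{-2}(u^\pm)^2\ge2\alpha t^{-1}u^\pm\partial_ru^\pm$ and \eqref{parts} again, we get
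\begin{equation}\label{ode}
tJ_\pm'\ge2\alpha J_\pm-Ct^{2s}J_\pm^{1/2}.
\end{equation}
By Lemma \ref{wFH}, the values of $\alpha$ for the two signs can be chosen with sum $2$.

Let $R$ be the first $t\in[r,1]$ at which $\min(J_+,J_-)\le t^{2\theta}$, and let $R=1$ if there is none. Then $\min(J_+,J_-)(R)\le CR^{2\theta}$, and \eqref{ode} with $\alpha=0$ gives $h\le CR^\theta$. On $(r,R)$ we have $(\log J_+J_-)'\ge4/t-Ct^{2s-\theta-1}$, so $h^4(R/r)^4\le CR^{2\theta}$. Therefore
$$h\le C\min(R^\theta,rR^{\theta/2-1})\le Cr^{2\theta/(2+\theta)}.\qedhere$$
\end{proof}

\begin{prop}\label{bhp}
For every $x\in\R^n$ and $r\le1/2$ there is $\xi(x,r)\in\R^m$, with $|\xi(x,r)|\le C$, such that
$$\sup_{B_r(x)}|G-\xi(x,r)w|+\|G-\xi(x,r)w\|_{x,r}\le Cr^{s+\beta}.$$
\end{prop}
\begin{proof}
Let $|g^i|\le C_0w$. The function $g^i-tw$ is nonnegative for $t=-C_0$ and nonpositive for $t=C_0$. By continuity, for some intermediate $t$ its positive and negative parts have the same norm $\|\cdot\|_{x,2r}$. Apply Lemma \ref{acf} and \eqref{local}.
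\end{proof}

Evaluating at the point $(x,r)$, we see that
\begin{equation}\label{xi}
|\xi(x,r)-\xi(z,Rr)|\,w(x,r)\le C_Rr^{s+\beta}\qquad\text{whenever }B_r(x)\subset B_{Rr}(z).
\end{equation}
By \eqref{w}, the same vector $\xi(x,r)$ can thus be used in $B_{Rr}(x)$, with a constant depending on $R$.

\section{Compactness and minimality of blow-up limits}\label{s:blow}

No density estimate is known at this stage, so we blow up along balls in which both phases are visible. A ball $\B$ is \emph{$\delta$-balanced} for a set $E$ if $\delta\le|E\cap\B|/|\B|\le1-\delta$. Unless otherwise stated, $E=\Omega$. A sequence $(x_j,r_j)$ is \emph{admissible} if $x_j$ stays in a compact subset of $D$, $r_j\to0$, and the balls $\B_{r_j}(x_j)$ are $\delta$-balanced for some fixed $\delta>0$. We set
$$\Omega_j=\frac{\Omega-x_j}{r_j},\qquad h_j=w(x_j,r_j),\qquad v_j=\frac{w(x_j+r_j\,\cdot)}{h_j},\qquad W_j=\frac{W(x_j+r_j\,\cdot)}{r_j^s}.$$

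A \emph{competitor} for a function $v$ is a function $\tilde v\in H^1_\loc\cap L^\infty_\loc$ which equals $v$ outside a compact set. We write $\Delta\E$ for the change of energy from $v$ to $\tilde v$, and $\Delta\V$ for the change in the measure of $\{v(\cdot,0)\ne0\}$. The thin one-phase functional is $\J=\E+\V$, and $v\ge0$ is a \emph{global minimizer} if $\Delta\J\ge0$ for all competitors. By truncation, local boundedness is no restriction here. The derivatives at $t=0$ along $v\circ\Phi_{tY}^{-1}$, for $Y\in\mathfrak F(\R^n)$, are denoted by $\E'(v)[Y]$, $\V'(v)[Y]$, $\J''(v)[Y]$, and so on. Positivity sets and free boundaries are always taken in $\R^n$.

\begin{lem}\label{torsion}
Along a subsequence of any admissible sequence, $v_j\to v$ strongly in $H^1_\loc$ and $\chi_{\Omega_j}\to\chi_{\{v>0\}}$ in $L^1_\loc(\R^n)$. Every competitor for $v$ satisfies
\begin{equation}\label{pareto}
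\Delta\E<0\quad\Longrightarrow\quad\Delta\V>0.
\end{equation}
Moreover, $\E'(v)\not\equiv0$ and $\V'(v)\not\equiv0$.
\end{lem}
\begin{proof}
By \eqref{w}, $v_j$ is bounded in $H^1_\loc\cap L^\infty_\loc$. We may assume that $v_j\rightharpoonup v$, with strong $L^2_\loc$ convergence of the functions and of their traces. We may also assume that $\chi_{\Omega_j}\to\chi$ and $|\nabla v_j|^2\mu\to\nu$ weakly$^*$. The limit $v\ge0$ is $L_a$-harmonic in $\{y>0\}$, $v(0,1)=1$, and $\chi=1$ a.e.\ on $\{v>0\}$. The mean of $\chi$ on $\B_1$ lies in $(0,1)$.

\emph{Step 1.} We claim that, if $R>1$ and $\tilde v-v$ has compact support in $B_R$, then
\begin{equation}\label{key}
\E(\tilde v;B_R)<\nu(B_R)\quad\Longrightarrow\quad|\{\tilde v\ne0\}\cap\B_R|>\int_{\B_R}\chi.
\end{equation}
Take $R'<R$ close to $R$, and a cutoff $\eta$ supported in $B_R$ and equal to $1$ on $B_{R'}$. Let $\tilde v_j=\eta\tilde v+(1-\eta)v_j$. By convexity,
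$$\limsup_j\big(\E(\tilde v_j;B_R)-\E(v_j;B_R)\big)\le\int\eta|\nabla\tilde v|^2d\mu-\int\eta\,d\nu<-3\eps$$
for some $\eps>0$. Write $r=r_j$, $\xi=\xi(x_j,r)$ and $e=h_j^2r^{n-2s}$. Let $\tilde w=h_j\tilde v_j((\cdot-x_j)/r)$, and let $\eta_j$ be the rescaled cutoff. We test \eqref{PM} with
$$V=\xi\tilde w+(1-\eta_j)(G-\xi w).$$
For a unit vector $c\in\R^m$ put $t=\sqrt e\,|\xi\cdot c|$. Proposition \ref{bhp} and the boundedness of $G$ and $V$ give
\begin{align*}
(Q(V)-Q_0)c\cdot c&\le-3\eps t^2+Ctr^{n/2+\beta}+Cr^{n+2\beta},\\
|(N(V)-I)c|&\le Cr^n\big(h_j|\xi\cdot c|+r^{s+\beta}\big)=Cr^{n/2+s}\big(t+r^{n/2+\beta}\big).
\end{align*}
We have $|(N^{1/2}-I)c|\le|(N-I)c|$ and $\beta<s$. Young's inequality absorbs the terms linear in $t$, so that $Q-N^{1/2}Q_0N^{1/2}\le C_\eps r^{n+2\beta}I$. As $N\to I$, it follows that $\lambda_{\max}(M(V)-Q_0)^+=o(r^n)$. Dividing \eqref{PM} by $r^n$, we obtain
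$$\int_{\B_R}\chi\le|\{\tilde v\ne0\}\cap\B_R|+|\B_R\setminus\B_{R'}|.$$
Letting $R'\to R$ proves \eqref{key} with a weak inequality in the conclusion.

To make it strict, cut $\tilde v$ off in a small half-ball centered at a density point of $\{\tilde v\ne0\}\cap\B_R$. This strictly lowers the measure. The change of energy is arbitrarily small, because $\tilde v$ is bounded there and $n>2s$. Now apply the weak inequality to the new function.

Taking $\tilde v=v$ in \eqref{key} shows that $\nu=|\nabla v|^2\mu$, which is the strong convergence.

\emph{Step 2.} If $\partial_y^av\equiv0$ on $\R^n$, the Harnack inequality would give $v>0$ everywhere, and so $\chi\equiv1$. Hence $\int\nabla v\cdot\nabla\varphi\,d\mu\ne0$ for some smooth $\varphi$ with compact support. Split $\varphi$ by a partition of unity at a small scale $\rho$. Only the $O(\rho^{-n})$ pieces meeting $\R^n$ contribute, and each has energy $O(\rho^{n-2s})$. One of them contributes at least $c\rho^n$ in absolute value. Its optimal multiple $\varphi_\rho$ is supported in a half-ball of radius $C\rho$ and satisfies
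\begin{equation}\label{fill}
\Delta\E=-\E(\varphi_\rho)\le-c\rho^{n+2s},\qquad\Delta\V\le C_1\rho^n\qquad\text{for }\tilde v=v+\varphi_\rho.
\end{equation}
Inserting this in \eqref{key} and letting $\rho\to0$, we find $\chi=\chi_{\{v>0\}}$. The $L^1_\loc$ convergence and \eqref{pareto} follow.

\emph{Step 3.} Since $\chi$ is not constant, there is $Y$ with $\V'(v)[Y]=-1$. Suppose that $\E'(v)[Y]=0$. For $t=2C_1\rho^n$ and small $\rho$, the competitor $(v+\varphi_\rho)\circ\Phi_{tY}^{-1}$ has $\Delta\V<0$ and
$$\Delta\E\le-\E(\varphi_\rho)+Ct\,\E(\varphi_\rho)^{1/2}+Ct^2\le-\tfrac c2\rho^{n+2s}+C\rho^{2n}<0.$$
This contradicts \eqref{pareto}.
\end{proof}

\begin{prop}\label{compact}
Along a further subsequence, $W_j\to g\mathbf e$ strongly in $H^1_\loc$, where $\mathbf e\in\R^m$ is a unit vector and $g$ is a positive multiple of $v$. For all $Y\in\mathfrak F(\R^n)$,
$$\J'(g)[Y]=0\qquad\text{and}\qquad\J''(g)[Y]\ge0.$$
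\end{prop}
\begin{proof}
Write $h_jr_j^{-s}A^{1/2}\xi(x_j,r_j)=\kappa_j\mathbf e_j$, with $\kappa_j\ge0$ and $|\mathbf e_j|=1$. Then $W_j=\kappa_jv_j\mathbf e_j+O(r_j^\beta)$ in $H^1_\loc\cap L^\infty_\loc$. Let $Y_j=r_jY((\cdot-x_j)/r_j)$. Since $|AG\cdot Q_0G|\le C|W|$, the identity $\mathcal L'(0)[Y_j]=0$ becomes
$$\kappa_j^2\,\E'(v)[Y]+\V'(v)[Y]=o(1+\kappa_j^2).$$
By the last assertion of Lemma \ref{torsion}, $\kappa_j$ stays away from $0$ and $\infty$. This gives the convergence and $\J'(g)=0$. It also gives $r_j^{-n}\mathcal L''(0)[Y_j]\to\J''(g)[Y]$.

Suppose that $\J''(g)[Y]<0$. We may assume that $x_j\to x_\infty$ and $(x_\infty-x_j)/r_j\to p\in\R^n\cup\{\infty\}$. If $p$ is finite, replace $Y$ by $(1-\zeta)Y+\zeta Y(p)$, where $\zeta$ is a cutoff around $p$ at a small scale. The pair $(DY,b)$ remains uniformly bounded and changes only on a small set. So we still have $\J''(g)[Y]<0$, and now $(DY,b)$ vanishes near $p$.

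In either case the supports of the pairs $(DY_j,b_j)$ shrink to $x_\infty$ without containing it. Infinitely many of them are therefore disjoint. The corresponding fields $Y_j$ are negative and mutually orthogonal for $\mathcal L''(0)$, contrary to Proposition \ref{mult}.
\end{proof}

We call any such $g$ a \emph{blow-up limit}. It satisfies \eqref{pareto}.

\begin{cor}\label{unif}
Given $K$ and $\delta$, there are $C,r_0>0$ such that every $\delta$-balanced ball $\B_r(x)$ with $x\in K$ and $r\le r_0$ has the following properties:
\begin{enumerate}
\item $\|W\|_{x,r}$ and $(\fint_{\B_r(x)}|W|^2dx)^{1/2}$ lie between $r^s/C$ and $Cr^s$;
\item there is $Y\in\mathfrak F(D)$ supported in $B_r(x)$ with $|DY|\le C$ and $\int_\Omega\dv_xY'\,dx=r^n$.
\end{enumerate}
\end{cor}
\begin{proof}
Otherwise there is an admissible sequence along which the constants degenerate. Its limit $g$ has both phases of positive measure in $\B_1$, so it has both properties with some constant. By Lemma \ref{torsion} and Proposition \ref{compact}, so do the terms of the sequence.
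\end{proof}

We next exclude small islands and small holes. For the classical one-phase problem, stability was used to prove non-degeneracy in \cite{KW}, by a different argument.

\begin{lem}\label{phases}
If $g$ is a blow-up limit, both $\{g>0\}$ and $\{g=0\}$ have positive measure outside every ball.
\end{lem}
\begin{proof}
Let $k(x,r)=r^{-s}\|W\|_{x,r}$. We claim that there are $\vartheta,\delta_1\in(0,1/4)$ and $C$ such that
\begin{equation}\label{decay}
|\Omega\cap\B_r(x)|\le\delta_1|\B_r|\quad\Longrightarrow\quad k(x,\vartheta r)\le\tfrac12k(x,r)+Cr^s.
\end{equation}
If not, after rescaling and normalizing we find solutions $u_j$ with $\|u_j\|_{0,1}=1$ and $\|u_j\|_{0,\vartheta}>\vartheta^s/2$, whose data tend to zero, and with $|\{u_j\ne0\}\cap\B_1|\to0$. A weak limit is $L_a$-harmonic with zero trace, hence bounded by $Cy^{2s}$ in $B_{1/2}$. Then \eqref{local} gives $\|u_j\|_{0,\vartheta}\le C\vartheta^{2s}+o(1)$, which is a contradiction for small $\vartheta$.

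Start from a small ball of density at most $\delta_1$. Enlarge it repeatedly by the factor $\vartheta^{-1}$, until the density exceeds $\delta_1$ or the radius reaches a fixed size. In the first case the last ball is balanced, with a constant depending on $\vartheta$ and $\delta_1$. In both cases $k\le C$ on the last ball, by Corollary \ref{unif} or \eqref{local}. By \eqref{decay}, $k\le C$ on the initial ball too.

Now suppose that $|\{g>0\}|<\infty$. Passing to the limit, $k_g(R)=R^{-s}\|g\|_{0,R}$ is bounded and satisfies $k_g(\vartheta R)\le k_g(R)/2$ for all large $R$. This forces $g\equiv0$, which is false.

Finally, suppose that $Z=\{g=0\}$ is essentially bounded. By \eqref{pareto}, $\partial_y^ag=0$ outside a ball. There we expand
$$g=\sum_{i\ge0}\big(a_i|X|^{\alpha_i}+b_i|X|^{2s-n-\alpha_i}\big)\varphi_i(X/|X|)$$
in the Neumann eigenfunctions of $(S_1,\sigma)$, where $\alpha_0=0<\alpha_i$ for $i\ge1$. The spherical mean of $g$ is bounded, and it controls each coefficient because $g\ge0$. Hence $a_i=0$ for $i\ge1$, and the total energy $\E(g)$ is finite.

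Apply Proposition \ref{compact} to $Y=\eta(X/R)X$, with $\eta$ a cutoff, and let $R\to\infty$. The variations converge to the derivatives at $t=0$ of $(1+t)^{n-2s}\E(g)-(1+t)^n|Z|$. The first variation gives $(n-2s)\E(g)=n|Z|$. The second is then $-2sn|Z|<0$, a contradiction.
\end{proof}

We recall what is needed about global minimizers. There is a unique $c_*>0$ for which $c_*U$ is stationary for $\J$. The functions $c_*U(x\cdot\nu,y)$ with $|\nu|=1$ are called \emph{flat}. Let $\Sing(g)$ be the set of points of $\partial\{g>0\}$ at which $g$ has no flat blow-up.

\begin{thm}[\cite{CRS,EKPSS}]\label{known}
A global minimizer $g$ is continuous. Every ball centered on $\partial\{g>0\}$ is $c_0$-balanced for $\{g>0\}$, with $c_0=c_0(n,s)>0$. The Hausdorff dimension of $\partial\{g>0\}$ is at most $n-1$. The set $\Sing(g)$ is empty if $n<n^*$, and has dimension at most $n-n^*$ otherwise.
\end{thm}

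Let $\delta_0=2^{-n-1}c_0$. A balanced ball contains a free boundary point. Hence, for the positivity set of a global minimizer,
\begin{equation}\label{double}
\B_r(x)\text{ is $\delta_0$-balanced}\quad\Longrightarrow\quad\B_{2r}(x)\text{ is $2\delta_0$-balanced}.
\end{equation}

\begin{prop}\label{minimal}
Every blow-up limit $g$ is a global minimizer.
\end{prop}
\begin{proof}
In this proof ``balanced'' means $\delta_0$-balanced for $\{g>0\}$. Apply Corollary \ref{unif} with $\delta_0/2$ and pass to the limit. On every balanced ball $\B_r(p)$ we get $\E(g;B_r(p))\le Cr^n$, and a field $Y$ supported in $B_r(p)$ with $|DY|\le C$ and $\V'(g)[Y]=r^n$. Here $C$ does not depend on $p$ or $r$.

We use these fields to restore the volume, as is customary in constrained problems \cite{AAC}. Let $\tilde g$ be a competitor. Take finitely many disjoint balanced balls, of radii $\rho_i$, whose half-balls miss the support of $\tilde g-g$. Let $T=\sum\rho_i^n$, and let $Y$ be the sum of their fields. The deformation $\Phi_{tY}$ changes $\V$ by $tT+O(t^2T)$, and it changes $\J$ by $O(t^2T)$. If $|\Delta\V(\tilde g)|\le cT$, we can choose $t$ so that the total change of volume is zero. By \eqref{pareto},
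\begin{equation}\label{comp}
\Delta\J(\tilde g)\ge-C\,|\Delta\V(\tilde g)|^2/T.
\end{equation}

Suppose that $\Delta\J(\tilde g)<0$ for some $\tilde g$. Then $T$ is bounded over all such families. In particular, balanced balls of radius at most $2$ whose centers go to infinity must have radii tending to $0$.

There do exist balanced balls of radius at most $1$ with centers $p_k\to\infty$. Indeed, by Lemma \ref{phases} and since $n\ge2$, we can slide a small ball from a density point of one phase to a density point of the other, staying far from the origin. Among the dyadic enlargements of the $k$-th ball with radius at most $2$, let $\B_{\rho_k}(p_k)$ be the largest balanced one. Then $\rho_k\to0$, and $\B_{2\rho_k}(p_k)$ is not balanced for large $k$.

Let $g_k=\rho_k^{-s}g(p_k+\rho_k\,\cdot)$. If $j=j(k)$ grows fast enough, $(x_j+r_jp_k,r_j\rho_k)$ is admissible, and its rescalings are asymptotic to $g_k\mathbf e$ and $\{g_k>0\}$. So a subsequence of $g_k$ converges in $H^1_\loc$ to a blow-up limit $g_\infty$, and the positivity sets converge in $L^1_\loc$.

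Given a competitor $\tilde v$ for $g_\infty$, let $\eta$ be a cutoff equal to $1$ on the support of $\tilde v-g_\infty$. Applying \eqref{comp} with one fixed balanced ball and rescaling, we see that the competitor $\eta\tilde v+(1-\eta)g_k$ for $g_k$ has $\Delta\J\ge-C\rho_k^n$. In the limit, $g_\infty$ is a global minimizer. Now \eqref{double} shows that $\B_{2\rho_k}(p_k)$ is balanced for large $k$, a contradiction.
\end{proof}

\section{Density estimates and $C^{0,s}$-regularity of eigenfunctions}\label{s:reg}

We obtain the density estimates by passing from small scales to large ones. Let $\Gamma$ be the set of $x\in D$ such that $0<|\Omega\cap\B_r(x)|<|\B_r|$ for all $r>0$.

\begin{prop}\label{density}
Given $K$, there is $r_0>0$ such that $\B_r(x)$ is $4^{-n}\delta_0$-balanced for all $x\in\Gamma\cap K$ and $r\le r_0$.
\end{prop}
\begin{proof}
By compactness, Proposition \ref{minimal} and \eqref{double}, the double of every sufficiently small $\delta_0$-balanced ball centered near $K$ is again $\delta_0$-balanced. The ball $\B_{r/2}(x)$ contains density points of $\Omega$ and of its complement. Hence it contains the center of an arbitrarily small ball of density $1/2$. Double this ball until its radius lies in $(r/4,r/2]$. The result is a $\delta_0$-balanced ball inside $\B_r(x)$.
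\end{proof}

By the Lebesgue density theorem, $|\Gamma|=0$. So $\Omega$ agrees a.e.\ with the open set of those $x\in D$ for which $|\B_r(x)\setminus\Omega|=0$ for some $r$. We replace $\Omega$ by this set. Then $\Gamma=\partial\Omega\cap D$.

\begin{prop}\label{ratio}
For $x\in\Gamma$ the limit $\xi(x)=\lim_{r\to0}\xi(x,r)$ exists. The map $\xi$ is locally $C^{0,\beta}$ on $\Gamma$, and $q=|A^{1/2}\xi|$ is positive. For $x\in\Gamma\cap K$ and small $r$,
\begin{equation}\label{growth}
\sup_{B_r(x)}w\le Cr^s,\qquad\sup_{B_r(x)}|G-\xi(x)w|\le Cr^{s+\beta}.
\end{equation}
\end{prop}
\begin{proof}
Let $q(x,r)=|A^{1/2}\xi(x,r)|$. Propositions \ref{bhp} and \ref{density}, Corollary \ref{unif} and \eqref{w} give $q(x,r)w(x,r)\asymp r^s$ for $r\le r_0$. By \eqref{xi},
$$|q(x,r)-q(x,r')|\le Cr^\beta q(x,r)\qquad\text{for }r\le r'\le2r.$$
We may assume that $Cr_0^\beta\le1/2$. The errors are summable over dyadic scales, so $q(x,r)\asymp q(x,r_0)$. The latter is bounded above and below on $\Gamma\cap K$. Hence $w(x,r)\asymp r^s$.

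Now \eqref{xi} gives $|\xi(x,r)-\xi(x)|\le Cr^\beta$. With $r=|x-z|$ and $R=2$, it also gives $|\xi(x)-\xi(z)|\le C|x-z|^\beta$. Finally, \eqref{growth} follows from \eqref{w} and Proposition \ref{bhp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $u$ be $w$ or any eigenfunction in $H(\Omega)$. Then $|u|\le Cw$. Combining \eqref{growth} with the interior estimates in $\Omega$ for bounded data, we get $u\in C^{0,s}_\loc(D)$ and $u=0$ on $D\setminus\Omega$. Thus $u\in H^s_0(\Omega)$. Since the eigenfunctions span $H(\Omega)$, we have $H(\Omega)=H^s_0(\Omega)$ and $\lambda_i^s(\Omega)=\lambda_i(\Omega)$. The change of representative has increased no eigenvalue, so the set is still optimal. The two remaining estimates come from Proposition \ref{density} and Corollary \ref{unif}.
\end{proof}

By the strong maximum principle, $w>0$ in $\Omega$. By the Poisson formula, $w$ is locally $C^{0,s}$ in $D\times[0,\infty)$. For $x\in\Gamma$ we put
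$$w_{x,r}=q(x)\,r^{-s}w(x+r\,\cdot).$$
Every sequence with $x_j\in\Gamma\cap K$ and $r_j\to0$ is admissible. If $g$ is its blow-up limit, then $w_{x_j,r_j}\to g$ locally uniformly by \eqref{growth}, and $0\in\partial\{g>0\}$ by Proposition \ref{density}.

\section{Weiss monotonicity formula}\label{s:weiss}

For thin problems this formula goes back to Allen \cite{Al}. Here it follows from the stationarity of $W$. For $x\in\Gamma\cap K$ let $m(r)=\int_{\Omega\cap\B_r(x)}(1-AG\cdot Q_0G)$ and
$$\Theta(x,r)=\frac{\E(W;B_r(x))+m(r)}{r^n}-\frac s{r^{n+1}}\int_{S_r(x)}|W|^2d\sigma+C_Kr^{2s}.$$

\begin{lem}\label{weiss}
If $C_K$ is large and $r<R\le r_0$, then $\Theta$ is bounded and
\begin{equation}\label{mono}
\Theta(x,R)-\Theta(x,r)\ge2\int_{B_R(x)\setminus B_r(x)}\frac{|(X-x)\cdot\nabla W-sW|^2}{|X-x|^{n+2}}\,d\mu.
\end{equation}
\end{lem}
\begin{proof}
Boundedness follows from Corollary \ref{unif}. Radial fields in Proposition \ref{mult} give, for a.e.\ $r$,
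$$(n-2s)\E(W;B_r)+n\,m(r)=r\int_{S_r}\big(|\nabla W|^2-2|\partial_rW|^2\big)d\sigma+r\,m'(r).$$
The equation for $G$ and \eqref{growth} give $\E(W;B_r)=\int_{S_r}W\cdot\partial_rW\,d\sigma+O(r^{n+2s})$. Substituting both identities,
$$\partial_r\Theta=2r^{-n}\int_{S_r}\big|\partial_rW-\tfrac srW\big|^2d\sigma+\big(2sC_K+O(1)\big)r^{2s-1}.\qedhere$$
\end{proof}

Under blow-up, $\Theta$ converges to
$$\Theta_g(z,r)=r^{-n}\big(\E(g;B_r(z))+|\{g>0\}\cap\B_r(z)|\big)-sr^{-n-1}\int_{S_r(z)}g^2d\sigma,$$
which satisfies \eqref{mono} with $g$ in place of $W$. Consequently every blow-up $g$ at a fixed point $x\in\Gamma$ is $s$-homogeneous, and $|\{g>0\}\cap\B_1|=\Theta(x,0^+)$. In particular $\Omega$ has a density at $x$.

\begin{defn}
A point of $\Gamma$ belongs to $\Reg(\Gamma)$ if some blow-up at that point is flat. We set $\Sing(\Gamma)=\Gamma\setminus\Reg(\Gamma)$.
\end{defn}

\begin{lem}\label{tangent}
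If $\Omega$ has an interior or exterior tangent ball at $z\in\Gamma$, and $\nu$ is the normal pointing into $\Omega$, then $w_{z,r}\to c_*U(x\cdot\nu,y)$ as $r\to0$. At points of $\Sing(\Gamma)$ the density of $\Omega$ lies in $(1/2,1)$.
\end{lem}
\begin{proof}
Let $g$ be a blow-up at $z$. Its restriction to $S_1$ is an eigenfunction, with eigenvalue $s(n-s)$, in the space of functions whose trace vanishes a.e.\ on $\{g=0\}$. It is positive for $y>0$, so it is the first eigenfunction, and this is simple. The same holds for $U(x\cdot\nu,y)$. Because of the tangent ball, one of the two spaces contains the other. The two functions are therefore proportional, and stationarity fixes the constant.

Now let $g$ be a blow-up at a singular point. Choose $p\in\partial\{g>0\}$ with an interior tangent ball. By the same argument, the blow-ups of $g$ at $p$ are flat. So $\Theta_g(p,r)$ increases from $|\B_1|/2$ at $r=0$ to $|\{g>0\}\cap\B_1|$ at $r=\infty$. If it were constant, $g$ would be homogeneous about $p$, hence flat. The density thus exceeds $1/2$. It is less than $1$ by Proposition \ref{density}.
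\end{proof}

\section{Regularity of $\Reg(\Gamma)$}\label{s:flat}

We first prove $C^{1,\alpha}$ regularity and then pass directly to analyticity. In this section $(x_n,y)=\rho(\cos\phi,\sin\phi)$, and $U_n=\partial_{x_n}U=sU/\rho$.

\subsection{The linearized problem}
By the \emph{mixed problem} we mean $L_ah=0$ in $\{y>0\}$, $h=0$ on $P$, and $\partial_y^ah=0$ on $\R^n\setminus P$.

\begin{lem}\label{linear}
\begin{enumerate}
\item Let $h=U_n\psi$ solve the mixed problem in $B_1\setminus L$, with $|\psi|\le1$. Then $|\psi-\bar\psi(x',\rho)|\le C\rho^{3/2}$ in $B_{1/2}$, where $\bar\psi$ is an angular average of $\psi$ and is harmonic in $\{|x'|^2+\rho^2<1,\ \rho>0\}$.
\item Let $h\in H^1(B_1)$ solve the mixed problem. There is $c$, with $|c|\le C\|h\|_{0,1}$, such that $\|h-cU\|_{0,r}\le Cr^{s+1/2}\|h\|_{0,1}$ for $r\le1/8$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $y^aU_n^2=s^2\omega(\phi)/\rho$, where $\omega=\sin^a\phi\cos^{4s}(\phi/2)$. Hence
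$$\Delta_{x',\rho}\psi+\rho^{-2}\omega^{-1}\partial_\phi(\omega\,\partial_\phi\psi)=0,$$
and $\psi$ is smooth and even at $\phi=0,\pi$. In the variable $\cos\phi$ the angular part is the Jacobi operator with parameters $(-s,s)$, whose eigenvalues are $j(j+1)$, $j\ge0$. So the $\omega$-average $\bar\psi$ is harmonic. The $L^2(\omega)$ norm $N(x',\rho)$ of $\psi-\bar\psi$ satisfies $\Delta N\ge2N/\rho^2$ where it is positive.

On $\{|x'-x_0'|<1/4,\ 0<\rho<1/4\}$, the function $C(|x'-x_0'|^2+2n\rho^{3/2})+\delta/\rho$ is a supersolution which dominates $N$ near the boundary. Letting $\delta\to0$ gives $N(x_0',\rho)\le C\rho^{3/2}$. Local estimates at scale $\rho$ turn this into the pointwise bound.

(2) Let $\|h\|_{0,1}=1$. Since $|h|$ is a subsolution, it is bounded in $B_{3/4}$. Local estimates at scale $\rho$ give $|h|\le C\rho^{-s}U$ in $B_{1/2}$, that is, $|\psi|\le C\rho^{1-s}$. Thus (1) applies in $B_{1/2}$, and $\bar\psi$ vanishes at $\rho=0$. By odd reflection, $\bar\psi=c\rho/s+O(\rho|X|)$. Hence $|h-cU|\le C|X|^{s+1/2}$ in $B_{1/4}$, and we conclude by Caccioppoli's inequality.
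\end{proof}

\subsection{Improvement of flatness}
The linearization and the barriers are those of \cite{DR,DSS}. We include a proof because our equation has a right-hand side and a variable boundary condition. Half-relaxed limits take the place of the usual Harnack inequality.

\begin{defn}
A function $u\in C(\overline{B_1})\cap H^1(B_1)$, positive and $L_a$-harmonic for $y>0$, is an \emph{$\eps$-solution} if:
\begin{enumerate}
\item $0\le-\partial_y^au\le\eps^2$ on $\{u>0\}\cap\B_1$;
\item at each free boundary point $z$ with an interior or exterior tangent ball and inner normal $\nu$, the limit of $t^{-s}u(z+t\nu,0)$ as $t\to0^+$ exists and lies in $[1-\eps^2,1+\eps^2]$.
\end{enumerate}
It is \emph{$\eps$-flat in $B_r$ in the direction $\nu$} if $U(x\cdot\nu-\eps r,y)\le u\le U(x\cdot\nu+\eps r,y)$ in $B_r$.
\end{defn}

\begin{lem}\label{improve}
For every sufficiently small $r>0$ there is $\eps_0>0$ with the following property. Let $u$ be an $\eps$-solution with $\eps\le\eps_0$ and $0\in\partial\{u>0\}$, which is $\eps$-flat in $B_1$ in the direction $e_n$. Then $u$ is $\eps/2$-flat in $B_r$ in a direction $\nu$ with $|\nu-e_n|\le C\eps$.
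\end{lem}
\begin{proof}
Take such functions $u_k$ with $\eps=\eps_k\to0$. It suffices to prove the conclusion along a subsequence. For $y>0$ define $\psi_k$ by $u_k=U(x_n+\eps\psi_k,y)$, so that $|\psi_k|\le1$. We shall use the identity
\begin{equation}\label{hyp}
e^{s\delta}U(t,y)=U\big(t\cosh\delta+\sqrt{t^2+y^2}\,\sinh\delta,\,y\big).
\end{equation}
Away from $L$, the functions $(u_k-U)/\eps$ are locally bounded and solve the mixed problem up to a Neumann datum $O(\eps)$. By the local estimates and \eqref{hyp}, a subsequence of $\psi_k$ converges locally uniformly in $B_1\setminus L$ to a function $\psi$ as in Lemma \ref{linear}(1). Let $\psi^*(X)$ and $\psi_*(X)$ be the upper and lower limits of $\psi_k(X')$ as $k\to\infty$ and $X'\to X$. Both equal $\psi$ off $L$.

\emph{Step 1. Let $p(x')$ be a quadratic polynomial and $c>0$. Then $\psi_*-p-c\rho$ has no local minimum on $L$, and $\psi^*-p+c\rho$ has no local maximum on $L$.}

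Suppose that there is such a minimum at $X_0$. After halving $c$ and modifying $p$, the function $\varphi=p+c\rho+b\rho^2$ touches $\psi_*$ strictly from below at $X_0$ in some $\overline{B_{2\delta}(X_0)}$, where $b$ is chosen so that $2b+\Delta p>0$. For $|\tau|\le1$ let $d$ be the signed distance in $\R^n$ to $\{x_n+\eps(p+\tau)=0\}$, positive above this surface. Put $\rho_d=\sqrt{d^2+y^2}$ and
$$V^\tau=\big(1+s\eps(c+b\rho_d)\big)U(d,y).$$
This family increases with $\tau$, and $\partial_y^aV^\tau=0$ on $\{d>0\}$. We have $d=x_n+\eps(p+\tau)+O(\eps^2)$ and $\Delta d=\eps\Delta p+O(\eps^2)$. Direct differentiation and \eqref{hyp} give, for $y>0$,
$$y^{-a}L_aV^\tau=\frac{s\eps U(d,y)}{\rho_d}\big(2b+\Delta p+O(\eps)\big)>0,\qquad V^\tau=U\big(x_n+\eps(\varphi+\tau+O(\eps)),y\big).$$
Hence, for some fixed $\eta>0$ and all large $k$, we have $V^\eta\le u_k$ in $B_{2\delta}(X_0)\setminus B_{\delta/2}(X_0)$. Moreover, the largest $\tau_k$ for which $V^{\tau_k}\le u_k$ in $\overline{B_\delta(X_0)}$ tends to $0$.

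Take $\tau=\tau_k$. If $u_k$ were positive on $\{d\ge0\}\cap\overline{\B_\delta(X_0)}$, the same would hold for a slightly larger $\tau$, and the comparison principle would give $V^\tau\le u_k$. So $u_k(z)=0=d(z)$ at some point $z$, and $z\in\B_{\delta/2}(X_0)$ because $V^\eta(z)>0$. There is an interior tangent ball at $z$. We get $1+s\eps c\le1+\eps^2$, which is false for large $k$.

For a maximum, reverse all signs and slide the supersolutions $V^\tau$ down onto $u_k+\eps^2y^{2s}/(2s)$. This function has the same trace as $u_k$ and is a subsolution across $\{u_k>0\}$. It changes $\psi_k$ only by $O(\eps)$, since $\partial_tU\ge cy^{2s}$ on bounded sets. We reach a free boundary point with an exterior tangent ball, at which $1-\eps^2\le1-s\eps c$. This is again false.

\emph{Step 2.} Define $\Psi^*(x',t)=\bar\psi(x',|t|)$ for $t\ne0$ and $\Psi^*(x',0)=\psi^*(x',0,0)$. By Lemma \ref{linear}(1), $\Psi^*$ is upper semicontinuous in $\B_{1/2}$. Suppose that a smooth function touches $\Psi^*+\delta|t|$ from above at a point of $\{t=0\}$. Taking its even part in $t$, we find a quadratic $p$ such that $p-\delta\rho/4$ touches $\psi^*$ from above, contrary to Step 1. So $\Psi^*+\delta|t|$ is subharmonic for each $\delta>0$, and then $\Psi^*$ is subharmonic.

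In the same way, the function $\Psi_*$ built from $\psi_*$ is superharmonic. We have $\Psi_*\le\Psi^*$, with equality a.e. By the mean value inequalities, they coincide and are harmonic. Thus $\psi_k\to\psi$ uniformly in $B_{1/4}\cap\{y>0\}$. Since $\Psi^*$ is even in $t$,
$$|\psi(X)-\psi(0)-\ell\cdot x'|\le C|X|^{3/2},\qquad|\ell|\le C.$$
As $0$ is a free boundary point of every $u_k$, we have $\psi(0)=0$. The conclusion holds for large $k$, with $\nu$ parallel to $(\eps\ell,1)$, provided that $Cr^{1/2}\le1/4$.
\end{proof}

\begin{prop}\label{c1a}
Let $x_j\in\Gamma\cap K$ and $r_j\to0$, and suppose that $w_{x_j,r_j}$ tends to a flat function. For large $j$, in a neighborhood of $x_j$ the set $\Omega$ is the epigraph of a $C^{1,\alpha_0}$ function, where $\alpha_0=\alpha_0(n,s)>0$. For $z\in\Gamma$ in this neighborhood, with inner normal $\nu(z)$,
\begin{equation}\label{expansion}
\big|q(z)w(X)-c_*U((x-z)\cdot\nu(z),y)\big|\le C_j|X-z|^{s+s\alpha_0}.
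\end{equation}
In particular $\Reg(\Gamma)$ is open in $\Gamma$. Moreover, every blow-up limit $g$ along centers in $\Sing(\Gamma)\cap K$ has $0\in\Sing(g)$.
\end{prop}
\begin{proof}
We may assume that $u_j=w_{x_j,r_j}/c_*\to U$. By the density estimates, the free boundaries converge locally to $L$. Fix $\eps>0$ and write $U^t=U(x_n+t,y)$. We claim that $U^{-\eps}\le u_j\le U^\eps$ in $B_2$ for large $j$.

Away from $P$, the lower bound follows from uniform convergence. The functions $(U^{-\eps/2}-u_j)^+$ are subsolutions in $\{y>0\}$, vanish on $\{x_n\le\eps/2,\ y=0\}$, and tend to $0$ uniformly. Near $P$ they are thus $o(1)y^{2s}$, while $U^{-\eps/2}-U^{-\eps}\ge c\eps y^{2s}$. This proves the lower bound. The upper bound follows in the same way from $(u_j-U)^+$, which vanishes on $\{x_n\le-\eps/2,\ y=0\}$ in $B_3$.

Hence, for large $j$ and all $z\in\Gamma\cap\B_{r_j}(x_j)$, the function $w_{z,r_j}/c_*$ is $3\eps$-flat in $B_1$. Here we use \eqref{hyp} and the continuity of $q$. By Lemma \ref{tangent} and Proposition \ref{ratio}, $w_{z,t}/c_*$ is a $Ct^{\beta/2}$-solution. Choose $r$ in Lemma \ref{improve} with $r^\beta\le1/4$, and then choose $\eps$ small. The lemma can be iterated at each such $z$. It gives flatness $C(t/r_j)^{\alpha_0}$ at all scales $t\le r_j$, in a limit direction $\nu(z)$, where $r^{\alpha_0}=1/2$. This yields the graph property and \eqref{expansion}.

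For the last assertion, suppose that $0\notin\Sing(g)$. A diagonal argument then gives smaller radii along which the limit is flat, so the centers are eventually regular.
\end{proof}

\subsection{Analyticity}
We introduce a translation parameter and apply the analytic inverse function theorem. This idea is due to Angenent \cite{An}, and was used for the thin obstacle problem by Koch, R\"uland and Shi \cite{KRS}.

\begin{prop}\label{analytic}
Near the origin, let $O=\{x_n>f_0(x')\}$, with $f_0\in C^{1,\alpha_0}$, $f_0(0)=0$ and $\nabla f_0(0)=0$. Let $V$ be an $\R^m$-valued $H^1$ function which vanishes on $\R^n\setminus O$ and satisfies
$$\int\nabla V\cdot\nabla\varphi\,d\mu=\int_{\R^n}Q_0V\varphi\,dx$$
for test functions $\varphi$ vanishing there. Suppose that, for $z\in\partial O$,
$$\big|V(X)-\gamma(z)U((x-z)\cdot\nu(z),y)\big|\le C|X-z|^{s+\alpha},\qquad A\gamma(z)\cdot\gamma(z)=1,$$
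where $\alpha>0$ and $\gamma\in C^{0,\alpha}$. Then $f_0$ is real analytic near $0$.
\end{prop}
\begin{proof}
We may assume that $\alpha<1/2$ and $\alpha\le s\alpha_0$. Put $\gamma_0=\gamma(0)$.

\emph{Step 1: function spaces.} Let $\T=\R^{n-1}/(20\mathbb Z)^{n-1}$, which we identify with $L$, and let $\mathcal C=\{x'\in\T,\ \rho<1,\ y\ge0\}$. Let $H_0$ be the space of functions in $H^1(\mathcal C)$ with zero trace on $P$ and on $\{\rho=1\}$. Functions vanishing near these two sets are dense in $H_0$.

Let $\mathcal X$ be the space of $v\in H_0$ for which there is a function $Tv$ on $L$ with
$$\|v-Tv(z)U\|_{z,r}\le Cr^{s+\alpha}\qquad(z\in L,\ r\le1).$$
Let $\mathcal Y$ be the space of $\ell\in H_0^*$ such that
$$|\ell(\varphi)|\le Cr^{n/2+\alpha}\E(\varphi)^{1/2}\qquad\text{for $\varphi$ supported in }\overline{B_r(z)}\quad(z\in L,\ r\le1).$$
In each case the norm is the best constant $C$ plus the norm of $H_0$ or $H_0^*$. Comparing overlapping balls shows that $T:\mathcal X\to C^{0,\alpha}(\T)$ is bounded.

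The operator $\mathcal Dv=\int\nabla v\cdot\nabla(\cdot)\,d\mu$ is an isomorphism from $\mathcal X$ onto $\mathcal Y$. It is bounded because $U$ solves the mixed problem. Given $\ell\in\mathcal Y$, solve $\mathcal Dv=\ell$ in $H_0$ and put $e(r)=\min_c\|v-cU\|_{z,r}$. Compare $v-cU$ with the solution of the mixed problem in $B_r(z)$ which has the same boundary values. Lemma \ref{linear}(2) gives
$$e(\vartheta r)\le C\vartheta^{s+1/2}e(r)+C_\vartheta\|\ell\|_{\mathcal Y}\,r^{s+\alpha}\qquad(\vartheta\le1/8).$$
Since $\alpha<1/2$, iteration gives $e(r)\le C\|\ell\|_{\mathcal Y}r^{s+\alpha}$. The optimal constants $c$ then converge at the rate $r^\alpha$, so $v\in\mathcal X$.

\emph{Step 2: the equation in a fixed domain.} Let $\chi(x')$ be a cutoff supported in $\{|x'|<1\}$ with $\chi(0)=1$. Let $\zeta(\rho)$ be a cutoff equal to $1$ for $\rho\le1/4$ and to $0$ for $\rho\ge1/2$. For small $\tau\in\R^{n-1}$ and $f\in C^{1,\alpha}(\T)$, consider the surface $x'\mapsto(x'+\tau\chi(x'),f(x'))$. The last component of its unit normal $\nu$ is
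$$c=\big(1+|(I+\tau\otimes\nabla\chi)^{-T}\nabla f|^2\big)^{-1/2}.$$
Let $\tilde c(\cdot,y)$ be the mollification of $c$ with radius $y$, and set
$$\Phi_{\tau,f}(X)=X+\zeta(\rho)\big(\tau\chi(x'),\ f(x'),\ y(\tilde c(x',y)-1)\big).$$
This is a $C^1$ diffeomorphism close to the identity. It maps $L$ onto the surface, and $P$ onto the part of $\{y=0\}$ below it.

Let $\mathcal A$ be the Banach algebra of bounded continuous functions $b$ with $|b(X)-b(z)|\le C|X-z|^\alpha$ for all $z\in L$. Since $y|\nabla\tilde c|\le Cy^\alpha[c]_\alpha$, the entries of $D\Phi$ and the quotient $\Phi_{n+1}/y$ are analytic functions of $(\tau,f)$ with values in $\mathcal A$. The same is then true of
$$\bB=(\Phi_{n+1}/y)^a\det(D\Phi)(D\Phi^TD\Phi)^{-1}\qquad\text{and}\qquad\mathbf j=\det D_x(\Phi_1,\dots,\Phi_n).$$
For $z\in L$, the linear map $D\Phi(z)$ pulls $U(x\cdot\nu,y)$ back to $U(cx_n,cy)=c(z)^sU$. Therefore
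\begin{equation}\label{frozen}
\int\bB(z)\nabla U\cdot\nabla\varphi\,d\mu=0\qquad\text{for $\varphi\in H_0$ supported in }\overline{B_1(z)}.
\end{equation}

For $v\in\mathcal X^m$ write $u=\gamma_0U+v$ and $Tu=\gamma_0+Tv$. Define
$$\mathcal G(\eps,\tau,f,v)=\Big(\varphi\mapsto\int\bB\nabla u\cdot\nabla\varphi\,d\mu-\eps\int_{\{y=0\}}\mathbf j\,Q_0u\,\varphi\,dx,\ \ A\,Tu\cdot Tu-c^{2s}\Big).$$
This map is analytic near $0$, with values in $\mathcal Y^m\times C^{0,\alpha}(\T)$. To see this, write
$$\bB\nabla u=\bB\nabla(u-Tu(z)U)+Tu(z)(\bB-\bB(z))\nabla U+Tu(z)\bB(z)\nabla U.$$
The first integral is thus a bounded bilinear function of $(\bB,u)$, when $\bB$ ranges over the closed subspace defined by \eqref{frozen}. For $\varphi$ supported in $\overline{B_r(z)}$, the second integral is at most $Cr^{n/2+2s}\E(\varphi)^{1/2}$, and $\alpha\le2s$.

\emph{Step 3: linearization.} The differential of $c$ vanishes at $f=0$. Let $\bB'[f]$ be the derivative of $\bB$ at the origin, and let $v_f\in\mathcal X$ solve $\mathcal Dv_f=-\int\bB'[f]\nabla U\cdot\nabla(\cdot)\,d\mu$. Then
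$$D_{f,v}\mathcal G(0)(f,v)=\big(\mathcal D(v-\gamma_0v_f),\ 2A\gamma_0\cdot Tv\big).$$
Since $A\gamma_0\cdot\gamma_0=1$, this is invertible provided that $f\mapsto Tv_f$ is an isomorphism from $C^{1,\alpha}(\T)$ onto $C^{0,\alpha}(\T)$.

We claim that for $f=e^{ik\cdot x'}$,
$$v_f=f\,U_n\Big(\zeta(\rho)-\frac{\sinh(|k|(1-\rho))}{\sinh|k|}\Big),$$
where the quotient means $1-\rho$ if $k=0$. Indeed, $\zeta fU_n$ is the derivative of $U\circ\Phi_{0,tf}$ at $t=0$, so it solves the equation for $v_f$ away from $L$. The second term solves the mixed problem there, by the equation in the proof of Lemma \ref{linear}. The difference belongs to $\mathcal X$, and the claim follows by density.

Hence $Tv_f=s|k|\coth|k|\,f$. The operator is given by this Fourier multiplier on all of $C^{1,\alpha}(\T)$, as one sees by approximating $f$ in $C^{1,\alpha'}$ with $\alpha'<\alpha$. The symbol is smooth, positive, and elliptic of order one. It therefore defines the required isomorphism.

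By the analytic inverse function theorem, $(\eps,\tau,f,v)\mapsto(\eps,\tau,\mathcal G)$ is an analytic diffeomorphism of a neighborhood $\mathcal N$ of $0$ onto an open set.

\emph{Step 4: translations.} Replace $V$ by $t^{-s}V(t\,\cdot)$ and $f_0$ by $t^{-1}f_0(t\,\cdot)$, so that $Q_0$ becomes $\eps Q_0$ with $\eps=t^{2s}$. Multiply $f_0$ by a fixed cutoff to get a periodic function $\hat f$ equal to $f_0$ on $\{|x'|\le8\}$. Fix a cutoff $\eta$ supported in $\{|x'|<3,\ \rho<1\}$ and equal to $1$ on $\mathcal C'=\{|x'|<2,\ \rho<3/4\}$. Put
$$f_\tau(x')=\hat f(x'+\tau\chi(x')),\qquad u_\tau=V\circ\Phi_{\tau,f_\tau},\qquad v_\tau=\eta\,(u_\tau-\gamma_0U).$$

Let $o(1)$ denote quantities which tend to $0$ with $t+|\tau|$. We have $\|f_\tau\|_{C^{1,\alpha_0}}=o(1)$. So $\Phi=\Phi_{\tau,f_\tau}$ differs from its tangent map at $z\in L$ by $o(1)|X-z|^{1+\alpha_0}$. Since $U\in C^{0,s}$ and $\alpha\le s\alpha_0$, the assumed expansion gives
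$$\big|u_\tau-c(z)^s\gamma(\Phi(z))U\big|\le o(1)|X-z|^{s+\alpha}\quad\text{in }B_2(z),\qquad|z|\le4.$$
Caccioppoli's inequality, with the decomposition of Step 2, gives the corresponding bound for the norms $\|\cdot\|_{z,r}$. Also $c^s\,\gamma\circ\Phi=\gamma_0+o(1)$. Thus $\|v_\tau\|_{\mathcal X}=o(1)$, and we can fix $t$ so that $(\eps,\tau,f_\tau,v_\tau)\in\mathcal N$ for all small $\tau$.

By the equation and the boundary condition for $V$, both components of $\mathcal G(\eps,\tau,f_\tau,v_\tau)$ vanish in $\mathcal C'$. Outside the compact subset $\{|x'|\le3/2,\ \rho\le1/2\}$ of $\mathcal C'$, neither $\Phi_{\tau,f_\tau}$ nor $v_\tau$ depends on $\tau$. So $\mathcal G(\eps,\tau,f_\tau,v_\tau)$ is independent of $\tau$. By Step 3, $\tau\mapsto f_\tau$ is analytic. Since $f_\tau(0)=f_0(\tau)$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{scalar}]
Let $g$ be a local minimizer. Its blow-ups are homogeneous global minimizers \cite{Al,EKPSS}. By the proof of Lemma \ref{tangent}, the rescalings of $g/c_*$ are $\eps$-solutions for every $\eps$. Near a regular point, the proof of Proposition \ref{c1a} gives \eqref{expansion} with $g$ in place of $q(z)w$. Apply Proposition \ref{analytic} to $V=g/c_*$, with $m=1$, $A=1$ and $Q_0=0$.
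\end{proof}

\section{The size of $\Gamma$ and of $\Sing(\Gamma)$}\label{s:sing}

We conclude with the measure estimates. They follow the method of Naber and Valtorta \cite{NV}, which was adapted to one-phase problems in \cite{EE,EKPSS}. We treat together the two cases
$$(S,k)=(\Gamma\cap K,\ n-1)\qquad\text{and}\qquad(S,k)=(\Sing(\Gamma)\cap K,\ n-n^*),$$
and we write $S(g)$ for $\partial\{g>0\}$ or $\Sing(g)$, respectively. By Theorem \ref{known} and Proposition \ref{c1a}, every blow-up limit $g$ along centers in $S$ satisfies
\begin{equation}\label{dim}
0\in S(g),\qquad\dim_\HH S(g)\le k.
\end{equation}

For a finite measure $\varpi$ on $\R^n$ let
$$\beta_\varpi^2(x,r)=\inf_\Pi\, r^{-k-2}\int_{\B_r(x)}\dist(z,\Pi)^2\,d\varpi(z),$$
the infimum being over affine $k$-planes. We use two known results.
\begin{itemize}
\item \cite[Theorem 3.4]{NV} There are $\delta_n,C_n>0$ with the following property. Let $\B_{t_i}(z_i)$ be disjoint balls with $z_i\in\B_1$ and $t_i\le1$, and let $\varpi=\sum t_i^k\delta_{z_i}$. If $\int_{\B_r(x)}\int_0^r\beta^2_\varpi(z,t)\frac{dt}t\,d\varpi(z)\le\delta_nr^k$ for all $x$ and all $r\le2$, then $\sum t_i^k\le C_n$.
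\item \cite{AT} If $\HH^k(S)<\infty$, $\varpi=\HH^k|_S$ and $\int_0^1\beta_\varpi^2(z,t)\frac{dt}t<\infty$ for $\varpi$-a.e.\ $z$, then $S$ is $k$-rectifiable.
\end{itemize}

\begin{prop}\label{NV}
If $k\ge1$, then $\HH^k(S)<\infty$ and $S$ is $k$-rectifiable.
\end{prop}
\begin{proof}
All radii below are sufficiently small.

\emph{Step 1.} We claim that, for $x\in S$ and $\varpi$ supported in $S$,
\begin{equation}\label{beta}
\beta_\varpi^2(x,r)\le Cr^{-k}\int_{\B_r(x)}\big(\Theta(z,8r)-\Theta(z,5r)\big)\,d\varpi(z).
\end{equation}
Restrict $\varpi$ to $\B_r(x)$ and let $\bar z$ be its barycenter. Let $\ell_1\ge\dots\ge\ell_n$ be the eigenvalues of $\int(z-\bar z)\otimes(z-\bar z)\,d\varpi$, with orthonormal eigenvectors $\tau_i$. Then $\beta_\varpi^2\le nr^{-k-2}\ell_{k+1}$, and
$$\ell_i\,\partial_{\tau_i}W(X)=\int((z-\bar z)\cdot\tau_i)\big((z-X)\cdot\nabla W(X)+sW(X)\big)\,d\varpi(z).$$
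Hence $\ell_i|\partial_{\tau_i}W|^2\le\int|(X-z)\cdot\nabla W-sW|^2d\varpi(z)$. Integrate over $B_{7r}(x)\setminus B_{6r}(x)$ and use \eqref{mono}. It remains to check that
$$\sum_{i\le k+1}\int_{B_{7r}(x)\setminus B_{6r}(x)}|\partial_{\tau_i}W|^2d\mu\ge cr^n.$$
If this failed, some blow-up limit would be invariant in $k+1$ directions in $B_7\setminus B_6$. It would then be invariant everywhere, being analytic in $\{y>0\}$. This contradicts \eqref{dim}.

\emph{Step 2.} We claim that there is $\eta>0$ with the following property. If $\B_{t_i}(z_i)$ are finitely many disjoint balls with
$$z_i\in S\cap\B_r(x),\qquad t_i\le r,\qquad\Theta(z_i,16r)-\Theta(z_i,5t_i)\le\eta,$$
then $\sum t_i^k\le C_nr^k$.

We prove by induction on the scale that $\sum\{t_i^k:z_i\in\B_t(z),\ t_i\le t\}\le C_nt^k$ for all $z$ and all $t\le r$. This is trivial for $t<\min t_i$. Suppose that it holds for $t\le\tau/2$, where $\tau\le r$. By covering and disjointness, it holds for $t\le4\tau$ with a larger dimensional constant.

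Let $\varpi$ be the sum of $t_i^k\delta_{z_i}$ over those $i$ with $z_i\in\B_\tau(z)$ and $t_i\le\tau$. If $\beta_\varpi(z_i,t)\ne0$, disjointness shows that all the balls centered in $\B_t(z_i)$ have radius at most $t$. For any ball $\B_\sigma(p)$ with $\sigma\le2\tau$, \eqref{beta} and Fubini's theorem give
$$\int_{\B_\sigma(p)}\int_0^\sigma\beta^2_\varpi\frac{dt}t\,d\varpi\le C\sum_{\substack{z_j\in\B_{2\sigma}(p)\\ t_j\le\sigma}}t_j^k\int_{t_j}^\sigma\big(\Theta(z_j,8t)-\Theta(z_j,5t)\big)\frac{dt}t\le C\eta\sigma^k.$$
For small $\eta$, the theorem of Naber and Valtorta closes the induction.

\emph{Step 3.} We claim that, given $\vartheta>0$, there is $\delta\in(0,1/16)$ with the following property. If $z\in S$, $E\in\R$ and $\Theta(z,t/2)<E-\eta$, then the set
$$\{p\in S\cap\B_t(z):E-\delta\le\Theta(p,\delta t)\le\Theta(p,t/\delta)\le E\}$$
lies within distance $\vartheta t$ of an affine $(k-1)$-plane.

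Otherwise, blow up a sequence of counterexamples with $\delta\to0$, $t/\delta\to0$ and $E$ convergent. The limit $g$ is homogeneous about $k+1$ affinely independent points, and $\Theta_g\equiv\lim E$ at each of them. So $g$ is invariant along the $k$-plane $\Pi$ which they span. By \eqref{dim} we have $0\in\Pi$, for otherwise $S(g)$ would contain half of a $(k+1)$-plane. Thus $\Theta_g(0,1/2)=\lim E$, a contradiction.

\emph{Step 4.} Let $S'\subset S\cap\B_r(x)$ be a set on which $\Theta(\cdot,r/\delta)\le E$. For $z\in S'$ let $t(z)$ be the infimum of the $t\in(0,r)$ with $\Theta(z,t)\ge E-\eta$, and let $t(z)=r$ if there is none. By Step 2, $\HH^k(\{t=0\})\le Cr^k$. By Vitali's lemma, the rest of $S'$ is covered by balls $\B_{t_i}(z_i)$, with $t_i=t(z_i)$, such that the balls $\B_{t_i/5}(z_i)$ are disjoint. At most $C(n)$ of them have $t_i=r$, and Step 2 applies to the others. Hence $\sum t_i^k\le C(n)r^k$.

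Step 3 applies in each $\B_{t_i}(z_i)$. The points of $S'$ in this ball with $\Theta(\cdot,\delta t_i)\ge E-\delta$ are covered by $C(n)\vartheta^{1-k}$ balls of radius $\vartheta t_i$. We fix $\vartheta=\vartheta(n)$ so that the $k$-th powers of all these radii add up to at most $r^k/2$. The remaining points are covered by $C(\delta)$ balls of radius $\delta^2t_i$.

Repeat the construction indefinitely on the points of the first kind. Those which survive all generations form an $\HH^k$-null set. In this way $S'$ is covered by a set of measure at most $Cr^k$ and by sets $S'_i\subset S\cap\B_{r_i}(x_i)$ with
$$\sum r_i^k\le Cr^k,\qquad\Theta(\cdot,r_i/\delta)\le E-\delta\ \text{ on }S_i'.$$
Since $\Theta$ is bounded, no points remain after a bounded number of such drops. Therefore $\HH^k(S\cap\B_r(x))\le Cr^k$.

Finally, let $\varpi=\HH^k|_S$. The last bound, \eqref{beta} and Fubini's theorem give $\int\int_0^{r_0}\beta_\varpi^2\frac{dt}t\,d\varpi<\infty$. Hence $S$ is rectifiable.
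\end{proof}

\begin{proof}[Proof of Theorems \ref{main2} and \ref{main3}]
By Lemma \ref{reduction}, the results above apply under the hypotheses of either theorem.

Near a regular point, \eqref{growth} and \eqref{expansion} show that $V=G/c_*$ satisfies the hypotheses of Proposition \ref{analytic}, with coefficient $\xi/q$ and $\alpha=\min(\beta,s\alpha_0)$. Together with Proposition \ref{c1a}, this proves item 1, with $\bar A=A/c_*^2$.

The density at singular points is given by Lemma \ref{tangent}. Proposition \ref{NV} gives the local finiteness of $\HH^{n-1}(\Gamma)$, and it settles the case $n>n^*$. If $n<n^*$, then $\Sing(\Gamma)$ is empty by Theorem \ref{known} and Proposition \ref{c1a}.

Let $n=n^*$, and suppose that singular points $x_j\ne x_0$ converge to $x_0\in D$. Blow up at $x_0$ with radii $|x_j-x_0|$. The limit is homogeneous, and by Proposition \ref{c1a} it has a singular point on $\partial\B_1$. It therefore has a whole ray of singular points, contrary to Theorem \ref{known}.
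\end{proof}

\end{document}
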